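\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newtheorem*{notation}{Notation}
\theoremstyle{plain}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{pro}[defi]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ceq}{\coloneqq}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\hau}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\spt}{\operatorname{spt}}

\title[A short proof of the intrinsic rectifiability of jump sets]{A short proof of the intrinsic rectifiability of jump sets in Carnot-Carath\'eodory spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

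\begin{document}

\begin{abstract}
We give a short proof of Di Marco's theorem that, in an equiregular Carnot-Carath\'eodory space, countably many intrinsic $C^1$ hypersurfaces cover almost all jump points of a locally integrable function. It rests on a two-point inequality for Euclidean affine functions and on a Whitney extension theorem, which we obtain from a supremum formula and ordinary mollification, without assuming equiregularity.
\end{abstract}

\maketitle

\section{Introduction}

It is classical that a function of bounded variation on $\R^n$ jumps along a countably rectifiable set \cite{afp}, and Del Nin \cite{delnin} showed that local integrability is enough for this conclusion. Don and Vittone \cite{dv} introduced jump points in equiregular Carnot-Carath\'eodory spaces. They proved rectifiability for functions of intrinsic bounded variation, provided the space has property~$\mathcal R$, that is, provided sets of locally finite perimeter have rectifiable essential boundary. This property was very recently obtained in all Carnot groups by Verzellesi \cite{verz}; see also \cite{im} for rectifiability criteria in such groups. For the jump set, Di Marco \cite{dm} had already removed both property~$\mathcal R$ and the bounded variation hypothesis. The aim of this note is to give a simpler proof of his theorem.

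Let $X=(X_1,\dots,X_m)$ be the vector fields generating the distance $d$. A $C^1_X$-hypersurface is locally the zero set of a continuous function whose horizontal gradient is continuous and nonzero. The jump set $\J_u$ consists of the points at which $u$ has different $L^1$ limits from the two sides of such a hypersurface (Definitions \ref{def_hyp} and \ref{def_jump}).

\begin{teo}[{\cite[Theorem 1.1]{dm}}]\label{teo_rect}
Suppose that $(\R^n,X)$ is an equiregular Carnot-Carath\'eodory space with homogeneous dimension $Q$, that $\Omega\subset\R^n$ is open and that $u\in L^1_\loc(\Omega)$. Then $\J_u$ is countably $X$-rectifiable: one can find $C^1_X$-hypersurfaces $S_i$, $i\in\N$, with
\[
\hau^{Q-1}\Big(\J_u\setminus\bigcup_{i\in\N}S_i\Big)=0.
\]
\end{teo}

We keep the general plan of \cite{dm}, which descends from De Giorgi's rectifiability theorem and its sub-Riemannian versions \cite{fssc01,fssc03}: compare nearby jump points, prove $\sigma$-finiteness, apply the theorems of Lusin and Egorov, and extend. In \cite{dm} this plan is carried out in uniform exponential coordinates. It uses two comparison arguments, a covering by intrinsic Lipschitz hypersurfaces together with the measure estimates of \cite{vittone}, and a Whitney partition of unity built from a smooth gauge. We need none of these constructions.

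Our starting point is that the two sides of a jump at $p$ can be described by a \emph{Euclidean} affine function $\ell_p(x)=\langle\xi(p),x-p\rangle$. Fix a level $t$ between the two jump values, and let $\theta(p,r)$ be the maximal density, at scales up to $r$, of the set where $u-t$ and $\ell_p$ disagree in sign. For two nearby points at which $u$ jumps across $t$ we show that
\[
\frac{|\ell_p(q)|}{r}\leq C|\xi(p)-\xi(q)|+C\big(\theta(p,2r)+\theta(q,2r)\big)^{1/Q},\qquad r=d(p,q).
\]
The proof consists in placing one ball between the hyperplanes $\{\ell_p=0\}$ and $\{\ell_q=0\}$. Sets on which the right-hand side is small have locally finite $\hau^{Q-1}$-measure, by Fubini's theorem in a flow box. Compact sets on which it tends uniformly to zero lie in a $C^1_X$-hypersurface, by the following result.

\begin{teo}\label{teo_whitney}
Let $E$ be a compact subset of a Carnot-Carath\'eodory space $(\R^n,X)$, not necessarily equiregular. Suppose that $f\colon E\to\R$ and $\xi\colon E\to\R^n$ are continuous and that
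\begin{equation}\label{eq_sigma}
\sigma(r)\ceq\sup\left\{\frac{|f(q)-f(p)-\langle\xi(p),q-p\rangle|}{d(p,q)}:\ p,q\in E,\ 0<d(p,q)\leq r\right\}
\end{equation}
tends to $0$ as $r\to0$, where $\sup\emptyset\ceq0$. Then some $F\in C^1_X(\R^n)$ satisfies
\[
F(p)=f(p),\qquad X_jF(p)=\langle\xi(p),X_j(p)\rangle\qquad\text{for all }p\in E,\ 1\leq j\leq m.
\]
\end{teo}

This contains the extension theorem of \cite{dm} (Remark \ref{rem_dm}), whose predecessors in Carnot groups are \cite{fssc01,fssc03,vp}. The devices in our proof come from other settings. The supremum formula is a variant of McShane's \cite{mcshane}, and similar envelopes are used for $C^{1,\omega}$ extension in Hilbert spaces in \cite{am}. Smooth extensions are built from Lipschitz ones through a series of approximations in \cite{afk,js}, in Banach spaces. The commutator estimate is due to Friedrichs \cite{friedrichs} and is a standard tool in Carnot-Carath\'eodory spaces \cite{gn}.

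Section \ref{sec_prel} fixes the definitions and states the background facts that we quote, namely Theorem~\ref{teo_cc} and Proposition \ref{pro_dv}. Theorem \ref{teo_whitney} is proved in Section \ref{sec_whitney} and Theorem \ref{teo_rect} in Section \ref{sec_main}. No result of \cite{dm} is used.

\section{Notation and preliminary results}\label{sec_prel}

\begin{defi}
Let $X=(X_1,\dots,X_m)$ be smooth, pointwise linearly independent vector fields on $\R^n$ whose iterated commutators span $\R^n$ at each point. An absolutely continuous curve $\gamma$ is \emph{subunit} if $\gamma'=\sum_jh_jX_j(\gamma)$ a.e., with $h_j$ measurable and $\sum_jh_j^2\leq1$. The distance $d(p,q)$ is the infimum of the times in which a subunit curve can go from $p$ to $q$. As in \cite{dm,dv}, $d$-balls are assumed to be bounded in the Euclidean sense, and $(\R^n,X)$ is then called a \emph{Carnot-Carath\'eodory space}. It is \emph{equiregular} if, for each $i$, the commutators of length at most $i$ span a space whose dimension $n_i$ is the same at all points. Its \emph{homogeneous dimension} is then $Q\ceq\sum_{i\geq1}i(n_i-n_{i-1})$, where $n_0\ceq0$.
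\end{defi}

\begin{notation}
Open balls $B(p,r)$, diameters, Hausdorff measures $\hau^k$ and Lipschitz constants refer to $d$. The symbols $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are Euclidean, and $\leb^n$ is Lebesgue measure. We identify a vector field with the vector of its coefficients and write $Xg\ceq(X_1g,\dots,X_mg)$, with derivatives taken in the sense of distributions.
\end{notation}

The following facts are classical; see \cite{nsw} and \cite[Section 2.1]{dv}.

\begin{teo}\label{teo_cc}
Let $(\R^n,X)$ be a Carnot-Carath\'eodory space and let $K\subset\R^n$ be compact.
\begin{itemize}
\item[(i)] The distance $d$ induces the Euclidean topology, closed balls are compact, and any two points $p,q$ are joined by a subunit curve defined on $[0,d(p,q)]$, called a geodesic.
\item[(ii)] There is $M>0$ such that $|x-y|\leq Md(x,y)$ for $x,y\in K$.
\item[(iii)] If the space is equiregular, there are $\Lambda,R>0$ such that
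\[
\Lambda^{-1}r^Q\leq\leb^n(B(x,r))\leq\Lambda r^Q\qquad\text{for }x\in K,\ 0<r\leq R.
\]
\end{itemize}
\end{teo}

We shall also use that, for an open set $V$,
\begin{equation}\label{eq_lip}
g\text{ is $L$-Lipschitz on }V\quad\Longrightarrow\quad|X_jg|\leq L\quad\leb^n\text{-a.e.\ on }V.
\end{equation}
Indeed, the difference quotients of $g$ along the flow of $X_j$ are bounded by $L$ and converge to $X_jg$ as distributions.

\begin{defi}\label{def_hyp}
For $V$ open, $C^1_X(V)$ is the space of continuous functions $f\colon V\to\R$ for which $Xf$ is continuous. A set $S$ is a \emph{$C^1_X$-hypersurface} if each of its points is the center of a ball $B$ such that $S\cap B=\{f=0\}$ for some $f\in C^1_X(B)$ with $Xf\neq0$ on $B$. A set is \emph{countably $X$-rectifiable} if countably many $C^1_X$-hypersurfaces cover $\hau^{Q-1}$-almost all of it.
\end{defi}

In particular, $\{F=0\}\cap\{XF\neq0\}$ is a $C^1_X$-hypersurface for every $F\in C^1_X(\R^n)$.

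\begin{defi}\label{def_jump}
Let $(\R^n,X)$ be equiregular, let $\Omega$ be open and let $u\in L^1_\loc(\Omega)$. A point $p\in\Omega$ belongs to the \emph{jump set} $\J_u$ if there are real numbers $u^+(p)\neq u^-(p)$, a unit vector $\nu_u(p)\in\R^m$ and a function $f$ of class $C^1_X$ near $p$, with $f(p)=0$ and $Xf(p)/|Xf(p)|=\nu_u(p)$, such that for both signs
\begin{equation}\label{eq_jump}
\lim_{r\to0}\frac{1}{\leb^n(B(p,r)\cap\{\pm f>0\})}\int_{B(p,r)\cap\{\pm f>0\}}|u-u^\pm(p)|\,d\leb^n=0.
\end{equation}
\end{defi}

The next statement says that this notion is well posed and measurable; see \cite[Proposition 2.26, Remark 2.27 and Proposition 2.28]{dv}.\footnote{In \cite{dv} it is assumed that $m\geq2$. If $m=1$, then $n=1$ and the quoted facts are the usual ones on the real line.}

\begin{pro}\label{pro_dv}
The validity of \eqref{eq_jump} depends on $f$ only through $\nu_u(p)$. The set $\J_u$ is Borel, and $(u^+,u^-,\nu_u)$ can be chosen to be a Borel map on $\J_u$.
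\end{pro}

Finally, let $(\rho_\ve)_{\ve>0}$ be standard Euclidean mollifiers and write $G_\ve\ceq G*\rho_\ve$. We recall Friedrichs' lemma, with its proof.

\begin{lem}\label{lem_fried}
If $G\colon\R^n\to\R$ is locally Lipschitz, then $X_jG_\ve-(X_jG)*\rho_\ve\to0$ locally uniformly as $\ve\to0$.
\end{lem}

\begin{proof}
By the definition of $X_jG$, the value of the difference at $x$ is $\int\kappa_\ve(x,y)G(y)\,dy$, where
\[
\kappa_\ve(x,y)\ceq\langle X_j(x)-X_j(y),\nabla\rho_\ve(x-y)\rangle+\rho_\ve(x-y)\operatorname{div}X_j(y).
\]
Taking $G\equiv1$ shows that $\int\kappa_\ve(x,y)\,dy=0$. Moreover, $\kappa_\ve$ vanishes for $|x-y|>\ve$, and $\int|\kappa_\ve(x,y)|\,dy\leq C$ for $\ve\leq1$ and $x$ in a given compact set. The difference is therefore at most $C\sup_{|y-x|\leq\ve}|G(y)-G(x)|$ in absolute value, and $G$ is continuous.
\end{proof}

\section{Scalar Whitney extension theorem}\label{sec_whitney}

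Equiregularity is not assumed in this section. We first show that it suffices to find a Lipschitz extension whose horizontal gradient is almost the right one near $E$.

\begin{lem}\label{lem_smooth}
Let $E\subset\R^n$ be compact, $G\colon\R^n\to\R$ locally Lipschitz and $a\colon\R^n\to\R^m$ continuous. Suppose that, for every $\eta>0$, the inequality $\max_j|X_jG-a_j|\leq\eta$ holds $\leb^n$-a.e.\ in some open neighbourhood of $E$. Then there is $F\in C^1_X(\R^n)$ with $F=G$ and $XF=a$ on $E$.
\end{lem}

\begin{proof}
For $k\geq1$ let $V_k$ be a neighbourhood corresponding to $\eta=2^{-k}$, and choose $\chi_k\in C_c^\infty(V_k)$ with $0\leq\chi_k\leq1$ and $\chi_k=1$ near $E$. Lemma \ref{lem_fried} and the continuity of $a$ give
\[
\limsup_{\ve\to0}\ \sup_{\spt\chi_k}|X_jG_\ve-a_j|\leq2^{-k}\qquad\text{for all }j,k.
\]
In particular, $XG_\ve\to a$ on $E$. Put $\|g\|\ceq\sup|g|+\max_j\sup|X_jg|$. Since $G_\ve\to G$ locally uniformly, the Leibniz rule allows us to choose $\ve_k\downarrow0$ so that
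\[
\|\chi_k(G_\ve-G_{\ve'})\|\leq2^{2-k}\qquad\text{whenever }0<\ve,\ve'\leq\ve_k.
\]
Hence the series of smooth functions in
\[
F\ceq G_{\ve_1}+\sum_{k\geq1}\chi_k\,(G_{\ve_{k+1}}-G_{\ve_k})
\]
converges uniformly together with its horizontal gradient, and $F\in C^1_X(\R^n)$. If the sum is stopped at $k=N$, the right-hand side equals $G_{\ve_{N+1}}$ near $E$. Letting $N\to\infty$ we obtain $F=G$ and $XF=a$ on $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_whitney}]
We may assume $E\neq\emptyset$. Extend $\xi$ continuously to $\R^n$ and set $a_j\ceq\langle\xi,X_j\rangle$. The function $\sigma$ in \eqref{eq_sigma} is bounded and nondecreasing. Therefore
\[
\omega(r)\ceq r^2+\int_0^{2r}\sigma(s)\,ds
\]
satisfies $\omega(r)\geq r^2+r\sigma(r)$, and its Lipschitz constant on $[0,r]$ is at most $2r+2\sigma(2r)$. Define
\[
g_p(x)\ceq f(p)+\langle\xi(p),x-p\rangle-\omega(d(p,x)),\qquad G\ceq\sup_{p\in E}g_p.
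\]
On every compact set the functions $g_p$, $p\in E$, are uniformly bounded and uniformly Lipschitz, so $G$ is locally Lipschitz. By the choice of $\omega$,
\begin{equation}\label{eq_gap}
g_p(q)\leq f(q)-d(p,q)^2=g_q(q)-d(p,q)^2\qquad\text{for }p,q\in E.
\end{equation}
Thus $G=f$ on $E$, and it remains to check the hypothesis of Lemma \ref{lem_smooth}.

Fix $q\in E$ and $\eta>0$, and let $M$ be the constant of Theorem \ref{teo_cc}(ii) for the closure of $B(q,1)$. If $r\leq1$ and $p\in E\cap B(q,r)$, the Lipschitz constant of $g_p-\langle\xi(q),\cdot\rangle$ on $B(q,r)$ is at most
\[
M|\xi(p)-\xi(q)|+4r+2\sigma(4r).
\]
Choose $r$ so small that this is at most $\eta/2$ for all such $p$. By \eqref{eq_gap} and equicontinuity, there is $r'\in(0,r)$ such that $g_p<g_q$ on $B(q,r')$ for all $p\in E\setminus B(q,r)$. These $p$ do not contribute to the supremum on $B(q,r')$, so $G-\langle\xi(q),\cdot\rangle$ is $\eta/2$-Lipschitz there. By \eqref{eq_lip},
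\[
|X_jG-\langle\xi(q),X_j\rangle|\leq\eta/2\qquad\leb^n\text{-a.e.\ on }B(q,r').
\]
After decreasing $r'$, the continuity of $\xi$ gives $\max_j|X_jG-a_j|\leq\eta$ a.e.\ on $B(q,r')$. Finitely many such balls cover $E$, so Lemma \ref{lem_smooth} applies and provides $F$.
\end{proof}

\begin{rem}\label{rem_dm}
In \cite[Theorem 1.2]{dm} one prescribes a continuous $a\colon E\to\R^m$, and $\langle a(p),\pi_p(q)\rangle$ takes the place of $\langle\xi(p),q-p\rangle$. Here $\pi_p(x)$ is the horizontal part of the exponential coordinates of $x$ centered at $p$. It is smooth in $(p,x)$, with $\pi_p(p)=0$ and $X_j\pi_p(p)=e_j$. Let $\xi(p)$ be the Euclidean gradient of $\langle a(p),\pi_p(\cdot)\rangle$ at $p$. Then $\xi$ is continuous and $\langle\xi(p),X_j(p)\rangle=a_j(p)$. By Taylor's formula and Theorem \ref{teo_cc}(ii),
\[
\langle a(p),\pi_p(q)\rangle=\langle\xi(p),q-p\rangle+O(d(p,q)^2)
\]
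uniformly on $E$. So that result follows from Theorem \ref{teo_whitney}.
\end{rem}

\section{Intrinsic rectifiability of the jump set}\label{sec_main}

From now on $(\R^n,X)$ is equiregular. We begin with a criterion for finiteness of the Hausdorff measure.

\begin{lem}\label{lem_finite}
Let $o\in A\subset\R^n$, and let $\ell$ be an affine function with $|X\ell(o)|=1$ whose restriction to $A$ is $\frac12$-Lipschitz. Then $\hau^{Q-1}(A\cap B(o,r_0))<\infty$ for some $r_0>0$.
\end{lem}

\begin{proof}
The vector field $Z\ceq\sum_jX_j\ell(o)\,X_j$ has subunit integral curves, and $Z\ell(o)=1$. By the flow-box theorem there are smooth coordinates near $o$ in which $Z=\partial_1$. Let $V\ni o$ be an open coordinate cube, compactly contained in the chart, on which $Z\ell\geq3/4$. Let $L$ be a Lipschitz constant for $\ell$ on $V$, and choose $r_0$ with $B(o,2r_0)\subset V$. Put
\[
A'\ceq A\cap B(o,r_0),\qquad N_r\ceq\bigcup_{p\in A'}B(p,r)\subset V\qquad(0<r<r_0).
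\]
Suppose that $x,y\in N_r$ and that $y$ is reached from $x$ by following $Z$ inside $V$ for a time $\tau\geq0$. Pick $p,q\in A'$ with $d(p,x)<r$ and $d(q,y)<r$. Then $d(p,q)\leq\tau+2r$, and so
\[
\tfrac34\tau\leq\ell(y)-\ell(x)\leq2Lr+|\ell(q)-\ell(p)|\leq2Lr+\tfrac12(\tau+2r).
\]
Hence $\tau\leq(8L+4)r$. Fubini's theorem in the cube now gives $\leb^n(N_r)\leq Cr$, with $C$ independent of $r$.

For small $r$, Theorem \ref{teo_cc}(iii) shows that a family of disjoint balls of radius $r$ centered in $A'$ has at most $C\Lambda r^{1-Q}$ members. Doubling the radii in a maximal family yields a cover of $A'$. Letting $r\to0$ we conclude that $\hau^{Q-1}(A')<\infty$.
\end{proof}

Let now $u\in L^1_\loc(\Omega)$ be a Borel function. Replacing $(u^+,u^-,\nu_u)$ by $(u^-,u^+,-\nu_u)$ on a Borel set, we may assume that $u^+>u^-$ on $\J_u$. For $p\in\J_u$ let $\xi(p)$ be the unique vector in the span of $X_1(p),\dots,X_m(p)$ such that
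\[
\ell_p(x)\ceq\langle\xi(p),x-p\rangle\qquad\text{satisfies}\qquad X\ell_p(p)=\nu_u(p).
\]
It is the image of $\nu_u(p)$ under a matrix that depends smoothly on $p\in\R^n$, so $\xi$ is Borel and bounded on bounded sets. By Proposition \ref{pro_dv}, \eqref{eq_jump} holds with $f=\ell_p$.

The set $\J_u$ is a countable union of Borel sets of the form
\[
J\ceq\{p\in\J_u\cap K:\ u^-(p)<t<u^+(p)\},\qquad K\subset\Omega\text{ compact},\quad t\in\mathbb Q.
\]
We fix one such set $J\neq\emptyset$. For $p\in J$ and $r>0$ define
\[
D_p\ceq\{x\in\Omega:(u(x)-t)\,\ell_p(x)\leq0\},\qquad\theta(p,r)\ceq\sup_{0<s\leq r}\frac{\leb^n(D_p\cap B(p,s))}{s^Q}.
\]
The supremum can be restricted to rational $s$, so $\theta(\cdot,r)$ is Borel by Fubini's theorem. The hyperplane $\{\ell_p=0\}$ is $\leb^n$-negligible, and on $D_p\cap\{\pm\ell_p>0\}$ we have $|u-u^\pm(p)|\geq|t-u^\pm(p)|>0$. Therefore \eqref{eq_jump} and the upper bound in Theorem \ref{teo_cc}(iii) give
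\begin{equation}\label{eq_theta}
\theta(p,r)\downarrow0\quad\text{as }r\downarrow0,\qquad\text{for every }p\in J.
\end{equation}

Let $M,\Lambda,R$ be the constants of Theorem \ref{teo_cc} for the compact set $K'\ceq\{x:d(x,K)\leq1\}$. We decrease $R$ so that $B(p,2R)\subset K'\cap\Omega$ for all $p\in K$. The next lemma is the two-point inequality announced in the Introduction.

\begin{lem}\label{lem_two}
There is $C>0$ such that, for all $p,q\in J$ with $0<r\ceq d(p,q)\leq R$,
\begin{equation}\label{eq_two}
\frac{|\ell_p(q)|}{r}\leq C|\xi(p)-\xi(q)|+C\big(\theta(p,2r)+\theta(q,2r)\big)^{1/Q}.
\end{equation}
\end{lem}

\begin{proof}
Both $\ell_p$ and $\ell_q$ are $L$-Lipschitz on $K'$, where $L\ceq M\sup_J|\xi|$. Put $h\ceq\ell_p(q)$, so that $|h|\leq Lr$. We may assume that $|h|>4M|\xi(p)-\xi(q)|\,r$, for otherwise \eqref{eq_two} holds with $C=4M$.

Since $\ell_p(p)=0$, a geodesic from $p$ to $q$ contains a point $z$ with $\ell_p(z)=h/2$. Then $\langle\xi(p),z-q\rangle=-h/2$, and hence
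\[
|\ell_q(z)+h/2|=|\langle\xi(q)-\xi(p),z-q\rangle|\leq M|\xi(p)-\xi(q)|\,r<|h|/4.
\]
Thus $\ell_p(z)$ and $\ell_q(z)$ have opposite signs and absolute values larger than $|h|/4$. Set $s\ceq|h|/(4L)\leq r/4$. The ball $B(z,s)$ lies in $B(p,2r)\cap B(q,2r)$, and $\ell_p\ell_q<0$ on it. Consequently each of its points belongs to $D_p$ or to $D_q$, whatever the value of $u$ there. It follows that
\[
\Lambda^{-1}s^Q\leq\leb^n(B(z,s))\leq(2r)^Q\big(\theta(p,2r)+\theta(q,2r)\big).
\]
This proves \eqref{eq_two} with $C\ceq\max\{4M,8L\Lambda^{1/Q}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_rect}]
It is enough to prove that $J$ is countably $X$-rectifiable.

\emph{Step 1: $J$ is a countable union of Borel sets of finite $\hau^{Q-1}$-measure.}
With $C$ as in Lemma~\ref{lem_two}, choose $\ve>0$ such that
\[
C\ve+C(2\ve)^{1/Q}+M\ve\leq\tfrac12.
\]
By \eqref{eq_theta}, the Borel sets $\{p\in J:\theta(p,2/k)\leq\ve\}$, with $k\in\N$ and $k\geq1/R$, cover $J$. Split the $k$-th set into countably many Borel pieces of diameter at most $1/k$, on each of which $\xi$ oscillates by at most $\ve$. If $A$ is one of these pieces and $o,p,q\in A$, then \eqref{eq_two} gives
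\[
|\ell_o(q)-\ell_o(p)|\leq|\ell_p(q)|+|\xi(o)-\xi(p)|\,|q-p|\leq\tfrac12d(p,q).
\]
Since $|X\ell_o(o)|=1$, Lemma \ref{lem_finite} shows that each $o\in A$ is the center of a ball in which $A$ has finite measure. Countably many of these balls cover $A$.

\emph{Step 2: Conclusion.}
Let $\Gamma\subset J$ be a Borel set with $\hau^{Q-1}(\Gamma)<\infty$. We apply Lusin's theorem to $\xi$, and Egorov's theorem to the sequence $\theta(\cdot,1/k)$, which tends to zero by \eqref{eq_theta}. For each $i\geq1$ we obtain a compact set $E_i\subset\Gamma$ with $\hau^{Q-1}(\Gamma\setminus E_i)<1/i$, on which $\xi$ is continuous and $\theta(\cdot,r)\to0$ uniformly as $r\to0$. By \eqref{eq_two},
\[
\frac{|\langle\xi(p),q-p\rangle|}{d(p,q)}\longrightarrow0\qquad\text{uniformly for }p,q\in E_i\text{ as }d(p,q)\to0.
\]
Theorem \ref{teo_whitney}, with $f=0$, provides $F_i\in C^1_X(\R^n)$ such that $F_i=0$ and $XF_i=\nu_u\neq0$ on $E_i$. Hence $E_i$ is contained in the $C^1_X$-hypersurface $S_i\ceq\{F_i=0\}\cap\{XF_i\neq0\}$, and
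\[
\hau^{Q-1}\Big(\Gamma\setminus\bigcup_{i\geq1}S_i\Big)=0.
\]
By Step 1, $J$ is a countable union of such sets $\Gamma$, and the theorem follows.
\end{proof}

\end{document}
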